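\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{Sharp well-posedness and Monte Carlo rates\\ for the rough ensemble Kalman filter}
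\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coghi, Nilssen, N\"usken and Reich introduced a mean-field ensemble Kalman filter driven by an $\alpha$-H\"older rough path, $\frac13<\alpha<\frac12$, and studied it for bounded coefficients. We prove global well-posedness and locally Lipschitz dependence on the data for unbounded Lipschitz coefficients and initial conditions with more than $3-\alpha$ moments. If the noise is non-degenerate, the observation function needs no further smoothness. For arbitrary noise, any smoothness above $1/\alpha$ suffices. Counterexamples to uniqueness show that neither $3-\alpha$ nor $1/\alpha$ can be lowered. For smooth observation functions we also prove that the fully discrete $N$-particle scheme converges at rate $N^{-1/2}$, with no relation between $N$ and the step size.
\end{abstract}

\section{Introduction}

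A filter is built from a model, but it is run on data that the model describes only approximately. Its output should therefore depend continuously on the observed path. Coghi, Nilssen, N\"usken and Reich \cite{CNNR} proposed to achieve this for the ensemble Kalman filter (EnKF) by treating the data as a rough path that drives a McKean--Vlasov equation. Their main theorem concerns a bounded Lipschitz drift $f$, an observation function $h\in C^2_b$, and initial conditions with more than $2/(1-2\alpha)>6$ moments. It excludes even the linear Kalman--Bucy model.

For observations given by an It\^o process, Lipschitz coefficients and a finite variance are enough. It is natural to ask whether the same is true for every rough path. We show that it is not, and we determine, up to the endpoints, how much smoothness and how many moments are needed.

\subsection{Setting and main results}

Fix $T>0$ and $\alpha\in(\frac13,\frac12)$. The signal in $\R^D$ and the observation in $\R^d$ are modelled by
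\begin{equation}\label{model}
d\mathcal X=f(\mathcal X)\,dt+G^{1/2}d\mathcal W^1,\qquad dY=h(\mathcal X)\,dt+U\,d\mathcal W^1+R^{1/2}d\mathcal W^2,
\end{equation}
with independent Brownian motions $\mathcal W^1,\mathcal W^2$, matrices $G,R\ge0$, and $C=UU^\top+R>0$. Put $B=G^{1/2}U^\top C^{-1}$. For a law $\pi$ and $Q\in\R^{D\times d}$ let
\[
P(\pi)=\Cov_\pi(x,h)C^{-1}+B,\qquad b(x,Q)=f(x)-Qh(x),\qquad \sigma(Q)=(G^{1/2}-QU,\,-QR^{1/2}).
\]
For $v\in\R^d$, let $P'(\pi)v$ be the derivative of $y\mapsto P(\pi*\delta_y)$ at $0$ in the direction $P(\pi)v$. For a matrix $\mathbb M$ write $P'\mathbb M=\sum_{j,k}\mathbb M^{jk}(P'e_j)e_k$, and set $\Gamma=-\frac12P'C$. The rough EnKF of \cite{CNNR} is
\begin{equation}\label{main}
dX_t=b(X_t,P(\pi_t))\,dt+\sigma(P(\pi_t))\,dW_t+P(\pi_t)\,d\bY_t+\Gamma(\pi_t)\,dt,\qquad \pi_t=\mathcal L(X_t).
\end{equation}
Here $W$ is a Brownian motion in $\R^{D+d}$ independent of $X_0$, and $\bY=(Y,\YY)\in\mathscr C^\alpha$ is a deterministic rough path, not necessarily geometric.

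\begin{definition}\label{def}
A \emph{solution} of \eqref{main} is a continuous adapted process with $\E\sup_t|X_t|^2<\infty$ such that, with $P_t=P(\pi_t)$,
\[
F_t:=X_t-X_0-\int_0^tb(X_s,P_s)\,ds-\int_0^t\sigma(P_s)\,dW_s
\]
is deterministic and, for some $\theta>1$ and locally uniformly on $(0,T]$,
\begin{equation}\label{davie}
F_t-F_s=P_s(Y_t-Y_s)+P'(\pi_s)\big(\YY_{s,t}-\tfrac12(t-s)C\big)+O(|t-s|^\theta).
\end{equation}
\end{definition}

By the sewing lemma, solutions in the controlled path sense of \cite{CNNR} have this property. Remark \ref{rem:A} gives the converse for smooth $h$. We exclude $t=0$ because $P'(\pi_0)$ need not exist when $h$ is only Lipschitz.

\begin{assumption}\label{ass}
The maps $f$ and $h$ are globally Lipschitz, and at least one of the following holds:
\begin{itemize}
\item[(A)] $Dh\in C_b^{\gamma-1}$ for some $\gamma\in(1/\alpha,3)$;
\item[(B)] $G$ and $R$ are positive definite.
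\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $X_0\in L^\rho$ with $\rho>3-\alpha$. For every $\bY\in\mathscr C^\alpha$, equation \eqref{main} has a unique solution. Solutions with data $(X_0,\bY)$ and $(\tilde X_0,\tilde\bY)$ satisfy
\begin{equation}\label{stab}
\big\|\sup_{t\le T}|X_t-\tilde X_t|\big\|_\rho\le K\big(\|X_0-\tilde X_0\|_\rho+d_\alpha(\bY,\tilde\bY)\big),
\end{equation}
where $d_\alpha$ is the rough path metric and $K$ is uniform on bounded sets of data.

If $Y$ is given by \eqref{model}, independently of $(X_0,W)$, and $\bY$ is its Stratonovich lift, then $X$ is the unique strong solution, with conditionally square integrable paths, of the It\^o EnKF
\begin{equation}\label{ito}
dX_t=b(X_t,P_t)\,dt+\sigma(P_t)\,dW_t+P_t\,dY_t,\qquad P_t=P\big(\mathcal L(X_t\mid Y_s,\,s\le t)\big).
\end{equation}
\end{theorem}

Under (B) the initial law may be singular, and $h$ lies far below the regularity that rough differential equations usually require. The next result shows that both numerical thresholds are optimal.

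\begin{theorem}\label{thm:sharp}
In each of the following situations there are $T>0$ and a geometric $\bY\in\mathscr C^\alpha$ for which \eqref{main} has two solutions with different laws.
\begin{itemize}
\item[(i)] For any $\gamma<1/\alpha$: $D=d=2$, $f=0$, suitable singular $G,R$, a suitable compactly supported $h\in C^\gamma$, and a bounded $X_0$.
\item[(ii)] For any $\rho<3-\alpha$: $D=d=1$, $G=R=1$, $U=0$, $f(x)=x$, $h(x)=\sqrt{1+x^2}+\frac12\cos x$, and a suitable $X_0\in L^\rho\cap L^2$.
\end{itemize}
\end{theorem}

Since $1/\alpha>2$, part (i) shows that the hypothesis $h\in C^2_b$ in \cite[Theorem 1.1]{CNNR} (we refer to the arXiv version) is too weak when the noise degenerates. The coefficients in (ii) satisfy both (A) and (B). Heuristically, a particle at distance $L$ enters the covariance with weight $L$ and responds to a change of gain in proportion to $L$. It also moves with speed $L$, so it can resonate with a component of $Y$ whose derivative has size $L^{1-\alpha}$. The product is $L^{3-\alpha}$.

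We now turn to the numerical scheme. Let $t_k=k\Delta$ with $T/\Delta\in\mathbb N$, and let $(X_0^i,W^i)$, $1\le i\le N$, be independent copies of $(X_0,W)$, with $N\ge2$. The \emph{rough path EnKF} is the recursion
\begin{equation}\label{scheme}
X^i_{k+1}=X^i_k+b(X_k^i,P^N_k)\Delta+\sigma(P_k^N)(W^i_{t_{k+1}}-W^i_{t_k})+P^N_k(Y_{t_{k+1}}-Y_{t_k})+(P^N_k)'\big(\YY_{t_k,t_{k+1}}-\tfrac12\Delta C\big),
\end{equation}
where $P^N_k$ and $(P_k^N)'$ are formed with the unbiased sample covariance. This is the scheme of \cite{CNNR}, with the factor $C^{-1}$ of the Gubinelli derivative kept in the second-order term. Let $\hat X^i$ solve \eqref{main} with data $(X_0^i,W^i)$, and set
\[
\mathcal E=\Big(\frac1N\sum_{i=1}^N\max_k|X_k^i-\hat X^i_{t_k}|^3\Big)^{1/3}.
\]

\begin{theorem}\label{thm:scheme}
Let Assumption \ref{ass} hold with (A), and let $X_0\in L^{3q}$ with $q\ge2$. Then
\[
\|1\wedge\mathcal E\|_q\le K\big(N^{-1/2}+\Delta^{\alpha\gamma-1}\big)
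\]
for all $N$ and $\Delta$, with $K$ uniform on bounded subsets of $\mathscr C^\alpha$.
\end{theorem}

The exponent $\frac12$ is that of independent sampling. The particle result of \cite{CNNR} has a logarithmic rate and uses smoothed data whose derivative is $o(\log\log N)$. Theorem \ref{thm:scheme} also proves, under its hypotheses, the conjecture in \cite[Section 6]{CNNR} that the L\'evy area may be omitted for correctly specified data.

\begin{corollary}\label{cor:area}
In the setting of Theorem \ref{thm:scheme}, let $Y$ be given by \eqref{model}, independently of the $(X_0^i,W^i)$, and let $\hat X^i$ solve \eqref{ito}. Run \eqref{scheme} with $\frac12(Y_{t_{k+1}}-Y_{t_k})^{\otimes2}$ in place of $\YY_{t_k,t_{k+1}}$. Then $\mathcal E\to0$ in probability as $N\to\infty$ and $\Delta\to0$ in any manner.
\end{corollary}

We do not treat the endpoints $\gamma=1/\alpha$ and $\rho=3-\alpha$, nor the particle scheme under (B) alone.

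\medskip
\textbf{Method and structure of the paper.} As in \cite{CNNR}, we split $X=Z+F$ into an It\^o process and a deterministic path. The path solves a finite-dimensional rough equation whose vector field is $y\mapsto P(\mathcal L(Z_t+y))$. We estimate this field directly and close a fixed point in the supremum norm. Section \ref{sec:lit} reviews related work, and Section \ref{sec:prelim} contains the rough path estimates. Theorems \ref{thm:main}, \ref{thm:scheme} and \ref{thm:sharp} are proved in Sections \ref{sec:mkv}, \ref{sec:particles} and \ref{sec:examples}.

\section{Background in ensemble Kalman filtering and rough McKean--Vlasov dynamics}\label{sec:lit}

\textbf{Ensemble Kalman filters.} Ertel and Stannat \cite{ES} prove well-posedness of a mean-field EnKF with linear $h$ and correlated noise, and remark that their argument adapts to rough observations. Ertel \cite{Er} treats Lipschitz $h$ for It\^o observations with uncorrelated noise, even for SPDE signals, and obtains the Monte Carlo rate when $h$ is bounded. Both papers rely on variance bounds, of which Lemma \ref{lem:var} is a version. For Monte Carlo rates over a fixed number of discrete assimilation steps see \cite{JBHM}. Stopping a particle system when its empirical moments become large is a device used in \cite{LS,Er,Va}.

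\textbf{Rough McKean--Vlasov equations.} General theories are developed in \cite{BCD,CN} and by Friz, Hocquet and L\^e \cite{FHL2}. The last of these covers rough common noise with regularity above $1/\alpha$, for bounded coefficients. In \eqref{main} the coefficients are unbounded and only locally Lipschitz in the law, and under (B) they need not be differentiable.

\textbf{Techniques.} Section \ref{sec:prelim} combines Davie's discrete approach \cite{Da} with L\^e's stochastic sewing \cite{Le} and the stochastic controlled paths of \cite{FHL1}. The smoothing estimate in Lemma \ref{lem:avg} uses the freezing argument of Fournier--Printems \cite{FP} and Debussche--Romito \cite{DR}. Regularisation of a multiplicative coefficient by an additive perturbation appears, in pathwise form, in \cite{GH}. Theorem \ref{thm:sharp}(i) adapts the mechanism of Davie's non-uniqueness examples \cite{Da}.

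\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For $s<t$ we write $\ell=t-s$, $F_{s,t}=F_t-F_s$ and $\E_s=\E[\,\cdot\mid\mathcal F_s]$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$, and $\|\xi\|_{p,s}=\operatorname{ess\,sup}(\E_s|\xi|^p)^{1/p}$. A rough path satisfies Chen's relation $\YY_{s,t}-\YY_{s,u}-\YY_{u,t}=Y_{s,u}\otimes Y_{u,t}$ and has finite size $|\bY|=[Y]_\alpha+[\YY]_{2\alpha}$. We put $d_\alpha(\bY,\tilde\bY)=|\bY-\tilde\bY|$. In the estimates of Sections \ref{sec:prelim}--\ref{sec:particles} we replace $\YY_{s,t}$ by $\YY_{s,t}-\frac12\ell C$, which absorbs $\Gamma$.

Fix $p\ge2$ and $\beta\in(1/\alpha-1,2)$, so that $\alpha(1+\beta)>1$. For an adapted random field $g_t(y)$ that is $C^1$ in $y$, let $\|g\|_{\cH_p}$ be the least $K$ such that
\begin{gather*}
\|g_t(y)\|_p+\|Dg_t(y)\|_p\le K,\qquad \|Dg_t(y)-Dg_t(y')\|_p\le K|y-y'|^{\beta-1},\\
\|g_{s,t}(y)\|_p\le K\ell^\alpha,\qquad \|\E_sg_{s,t}(y)\|_p\le K\ell^{\alpha\beta}.
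\end{gather*}
For an adapted pair $(\Phi,\Phi')$ with remainder $\Phi^\sharp_{s,t}=\Phi_{s,t}-\Phi'_sY_{s,t}$, let $\|\Phi\|_{\cD_p}$ be the least $K$ such that
\[
\|\Phi_t\|_p+\|\Phi_t'\|_p\le K,\quad \|\Phi_{s,t}\|_p\le K\ell^\alpha,\quad \|\E_s\Phi'_{s,t}\|_p\le K\ell^{\alpha(\beta-1)},\quad\|\E_s\Phi^\sharp_{s,t}\|_p\le K\ell^{\alpha\beta}.
\]
The norms $\cH_*$ and $\cD_*$ are defined in the same way, with $\|\cdot\|_{p,s}$ in the bounds by $K\ell^\alpha$ and $\|\cdot\|_\infty$ elsewhere. For deterministic fields we write $\cH$. Comparing $Dg$ with a difference quotient of step $\ell^\alpha$ gives
\begin{equation}\label{interp}
\|\E_sDg_{s,t}(y)\|_p\les\|g\|_{\cH_p}\ell^{\alpha(\beta-1)},\qquad \|\E_sDg_{s,t}(y)\|_\infty\les\|g\|_{\cH_*}\ell^{\alpha(\beta-1)}.
\end{equation}

\subsection{Controlled processes and rough differential equations}

In the next two lemmas, times range over a uniform grid of mesh $\Delta$, and $|\bY|\le K$. Implicit constants may depend on $K$ but not on $\Delta$. Let $\cI(\Phi)_{s,t}$ be the sum of $\Phi_uY_{u,v}+\Phi'_u\YY_{u,v}$ over the grid steps $[u,v]\subset[s,t]$.

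\begin{lemma}\label{lem:rules}
(a) We have
\begin{align*}
\|\cI(\Phi)_{s,t}-\Phi_sY_{s,t}\|_p&\les|\bY|\,\|\Phi\|_{\cD_p}\ell^{2\alpha},\\
\|\E_s\cI(\Phi)_{s,t}-\Phi_sY_{s,t}-\Phi'_s\YY_{s,t}\|_p&\les|\bY|\,\|\Phi\|_{\cD_p}\ell^{\alpha(1+\beta)},
\end{align*}
and likewise with $\|\cdot\|_{p,s}$ and $\cD_*$. Only the norm of $\Phi$ on $[s,t-\Delta]$ is needed.

(b) With $(\Theta H)'=\Theta'H+\Theta H'$, we have $\|\Theta H\|_{\cD_p}\les\|\Theta\|_{\cD_*}\|H\|_{\cD_p}$.

(c) Let $F,\Phi$ be adapted, with
\begin{equation}\label{good}
|\Phi|\le K,\qquad\|\Phi_{s,t}\|_{p,s}\le K\ell^\alpha,\qquad\|F_{s,t}-\Phi_sY_{s,t}\|_{p,s}\le K\ell^{\alpha\beta}.
\end{equation}
With $g(F)'=Dg(F)\Phi$, we have $\|g(F)\|_{\cD_*}\les\|g\|_{\cH_*}$. If $F,\Phi$ are deterministic, then also $\|g(F)\|_{\cD_p}\les\|g\|_{\cH_p}$.
\end{lemma}

\begin{proof}
(a) Splitting $[s,t]$ at $u$ changes $\Phi_sY_{s,t}+\Phi_s'\YY_{s,t}$ by $\Phi^\sharp_{s,u}Y_{u,t}+\Phi'_{s,u}\YY_{u,t}$. Up to the factor $|\bY|\,\|\Phi\|_{\cD_p}$, this has size $\ell^{2\alpha}$, and its conditional mean has size $\ell^{\alpha(1+\beta)}$. Bisect repeatedly at grid points. At level $n$ we split at most $2^n$ disjoint intervals of length at most $2^{1-n}\ell$. The conditional means contribute $\les2^n(2^{-n}\ell)^{\alpha(1+\beta)}$. The rest is a sum of martingale differences, which contributes $\les2^{n/2}(2^{-n}\ell)^{2\alpha}$ by Burkholder's inequality. Both series converge, and the argument also applies conditionally on $\mathcal F_s$.

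(b) Apply the conditional Cauchy--Schwarz inequality to the identities
\begin{align*}
(\Theta H)_{s,t}&=\Theta_tH_{s,t}+\Theta_{s,t}H_s,\qquad (\Theta H)^\sharp_{s,t}=\Theta^\sharp_{s,t}H_s+\Theta_sH^\sharp_{s,t}+\Theta_{s,t}H_{s,t},\\
(\Theta H)'_{s,t}&=\Theta'_{s,t}H_s+\Theta_t'H_{s,t}+\Theta_sH'_{s,t}+\Theta_{s,t}H'_t.
\end{align*}

(c) The point $x=F_s+\Phi_sY_{s,t}$ is $\mathcal F_s$-measurable, and
\begin{align*}
g(F)^\sharp_{s,t}&=[g_t(F_t)-g_t(x)]+g_{s,t}(x)+[g_s(x)-g_s(F_s)-Dg_s(F_s)(x-F_s)],\\
g(F)'_{s,t}&=Dg_t(F_t)\Phi_{s,t}+[Dg_t(F_t)-Dg_t(F_s)]\Phi_s+Dg_{s,t}(F_s)\Phi_s.
\end{align*}
The brackets in the first line are of order $\ell^{\alpha\beta}$, and the one in the second is of order $\ell^{\alpha(\beta-1)}$. The other terms are controlled by the definitions and \eqref{interp}.
\end{proof}

For a field $V$ with values in $\R^{D\times d}$, the \emph{grid solution} is defined recursively by $F_{s,t}=\cI(\Phi)_{s,t}$, where $\Phi=V(F)$ and $\Phi'=DV(F)\Phi$. For deterministic $V$, a \emph{solution} of $dF=V(F)\,d\bY$ is a path in continuous time such that
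\begin{equation}\label{rde}
|F_{s,t}-\Phi_sY_{s,t}-\Phi'_s\YY_{s,t}|\le K'\ell^\theta\quad\text{for some $K'$ and $\theta>1$.}
\end{equation}

\begin{lemma}\label{lem:grid}
Let $\|V\|_{\cH_*}+\|DV\|_{\cH_*}\le K$, and let $F$ be a grid solution with deterministic $F_0$. Then $\|V(F)\|_{\cD_*}\les1$. If $\|\tilde V\|_\cH\le K$ and $\tilde F$ satisfies \eqref{rde} for $\tilde V$, then $H=F-\tilde F$ satisfies, for small $\Delta$,
\begin{equation}\label{gridstab}
\|H_{s,t}\|_p\les\Big(|\bY|\big(|H_0|+\|V-\tilde V\|_{\cH_p}\big)+\Delta^{\theta-1}\Big)\ell^\alpha,
\end{equation}
with a constant that depends also on $K'$ and $\theta$.
\end{lemma}

\begin{proof}
We claim that $\|F_{s,t}-\Phi_sY_{s,t}\|_{p,s}\le\ell^{\alpha\beta}$ whenever $\ell\le\ell_0$, for a small $\ell_0$. Use induction on the number of steps. The induction hypothesis gives \eqref{good} on $[s,t-\Delta]$. Parts (c) and (a) of Lemma \ref{lem:rules} then bound the left-hand side by a fixed multiple of $\ell^{2\alpha}$, and the claim follows because $\beta<2$. Hence $\|\Phi\|_{\cD_*}\les1$ on intervals of length $\ell_0$. For longer increments the bounds are trivial, since $\Phi$ and $\Phi'$ are bounded.

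Put $H'=V(F)-\tilde V(\tilde F)$ and $\eta=\|V-\tilde V\|_{\cH_p}+\Delta^{\theta-1}$. As controlled pairs,
\[
H'=\Theta H+(V-\tilde V)(\tilde F),\qquad\Theta=\int_0^1DV(\tilde F+\lambda H)\,d\lambda .
\]
Lemma \ref{lem:rules}(b),(c) gives $\|H'\|_{\cD_p}\les\|H\|_{\cD_p}+\eta$ on every interval. Summing \eqref{rde} over the grid gives $H_{s,t}=\cI(H')_{s,t}+O(\Delta^{\theta-1}\ell)$. Also $\|H'_u\|_p\les\|H_u\|_p+\eta$. By Lemma \ref{lem:rules}(a), on an interval $[u,u+\ell_1]$,
\[
\|H\|_{\cD_p}\les\|H_u\|_p+\eta+\ell_1^{\alpha(2-\beta)}\|H'\|_{\cD_p}.
\]
For small $\ell_1$ the last term can be absorbed. Iterating over such intervals gives $\|H'\|_{\cD_p}\les|H_0|+\eta$. One more use of (a) proves \eqref{gridstab}.
\end{proof}

\begin{corollary}\label{cor:rde}
Let $\|V\|_\cH+\|DV\|_\cH\le K$ and $|\bY|\le K$. Then $dF=V(F)\,d\bY$ has a unique solution for each $F_0$. It satisfies $|F_{s,t}|\les|\bY|\ell^\alpha$, and \eqref{rde} holds with $\theta=\alpha(1+\beta)$ and $K'\les1$. For two such fields,
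\[
|(F-\tilde F)_{s,t}|\les|\bY|\big(|F_0-\tilde F_0|+\|V-\tilde V\|_\cH\big)\ell^\alpha.
\]
\end{corollary}

\begin{proof}
Grid solutions satisfy the stated a priori bounds uniformly in $\Delta$, so a subsequence converges to a solution. Letting $\Delta\to0$ in \eqref{gridstab} gives uniqueness and the last estimate.
\end{proof}

\begin{remark}\label{rem:driver}
A change of driver can be written as a change of field. Let $\varepsilon=d_\alpha(\bY,\tilde\bY)>0$ and $\bar Y=(Y-\tilde Y)/\varepsilon$. Every $\alpha$-H\"older path has a rough path lift whose size is bounded in terms of its H\"older norm \cite{LV}. Take such a lift $(\mathbb M^{ij})_{i,j=1,2}$ of $(\tilde Y,\bar Y)$. Replace $\mathbb M^{11}$ by $\tilde\YY$ and $\mathbb M^{21}$ by $(\YY-\tilde\YY)/\varepsilon-\mathbb M^{12}-\varepsilon\mathbb M^{22}$. Chen's relation and the boundedness of the size are preserved. The equations for $(V,\bY)$ and $(\tilde V,\tilde\bY)$ are the equations driven by this one rough path with fields $(V,\varepsilon V)$ and $(\tilde V,0)$.
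\end{remark}

\section{Stochastic rough McKean--Vlasov equations}\label{sec:mkv}

\subsection{A variance bound and an averaging lemma}

Expanding the definition of $\sigma$ gives
\begin{equation}\label{sigma}
\sigma(Q)\sigma(Q)^\top=G-BCB^\top+(Q-B)C(Q-B)^\top\ge\sigma(B)\sigma(B)^\top .
\end{equation}
Under (B) the right-hand side is positive definite: $\sigma(B)^\top v=0$ forces $B^\top v=0$ and then $G^{1/2}v=0$. We write $\Var X=\E|X-\E X|^2$.

\begin{lemma}\label{lem:var}
Every solution satisfies $\Var X_t\le\Sigma:=e^{2\Lip(f)T}(\Var X_0+T\tr G)$.
\end{lemma}

\begin{proof}
The deterministic path $F$ does not affect the variance. It\^o's formula, \eqref{sigma} and $\Cov(X_t,h(X_t))=(P_t-B)C$ give
\[
\frac d{dt}\Var X_t=2\tr\Cov(X_t,f(X_t))+\tr G-\tr(P_tCP_t^\top)\le2\Lip(f)\Var X_t+\tr G.\qedhere
\]
\end{proof}

For a deterministic field and $\tau\le1$, let $\|g\|_{(\tau)}$ be the $\cH$ norm of $(u,z)\mapsto g_{\tau u}(\tau^{1/3}z)$ on $1\le u\le2$. Consider It\^o processes
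\begin{equation}\label{triple}
d\xi=\mu\,dt+\varsigma\,dW\ \text{ in }\R^D,\qquad dA^i=a^i\,dt+c^i\,dW\ \text{ in }\R\quad(i=1,2),\qquad|\varsigma|\le K,
\end{equation}
where the Brownian motion may have any dimension.

\begin{lemma}\label{lem:avg}
Let $\varsigma,c^1,c^2$ be deterministic. Assume $1+\|\mu_t\|_3\le v$ and $\|A^i_t\|_3+\|a^i_t\|_3+|c_t^i|\le w_i$. Put $w=w_1w_2$ and $\Psi_t(y)=\E[g(\xi_t+y)A^1_tA_t^2]$. Suppose that either
\begin{itemize}
\item[(i)] $\|g\|_{C_b^\beta}\le K$, or
\item[(ii)] $g$ is continuous, $|g|\le K$, $\varsigma\varsigma^\top\ge K^{-1}I$, $\|\mu_t-\E_s\mu_t\|_3\le K\ell^{1/2}$, and $\alpha\beta<\frac23$.
\end{itemize}
Then $\|\Psi\|_{(\tau)}\les w\big(\tau^{-1/3}+(v\sqrt\tau)^{\alpha\beta}\big)$. In case (i) also $\|\Psi\|_\cH\les wv^{\alpha\beta}$.
\end{lemma}

\begin{proof}
For smooth $g$, It\^o's formula gives
\begin{equation}\label{itoPsi}
|\partial_t\Psi|\les|D^2\Psi|+w\big(v\|Dg\|_\infty+\|g\|_\infty\big).
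\end{equation}

(i) Clearly $\|\Psi_t\|_{C^\beta_b}\les w$. Mollify $g$ at scale $\sqrt\ell$ with an even kernel. The error is $O(\ell^{\beta/2})$ and the second derivative is $O(\ell^{\beta/2-1})$. By \eqref{itoPsi},
$|\Psi_{s,t}|\les w\min(1,\ell^{\beta/2}+v\ell)\les w(v\ell)^{\alpha\beta}$. Both claims follow.

(ii) Choose $\eta>0$ so small that $\beta'=2-3\eta$ satisfies $\beta'>\beta$ and $\beta'(1-\alpha\beta)>\alpha\beta$. Take a Littlewood--Paley decomposition $g=\sum_{j\ge0}g_j$ at frequencies $\kappa_j=2^j/\sqrt\tau$, and let $\Psi^j$ correspond to $g_j$. We claim that
\begin{equation}\label{block}
|D^k\Psi^j_t|\les w\,\kappa_j^k\,2^{-j\beta'},\qquad k=0,1,2,\quad\tau\le t\le2\tau.
\end{equation}
The case $j=0$ is trivial. Since $\kappa_j^{-k}D^kg_j$ is bounded and has the same frequency support as $g_j$, it suffices to treat $k=0$.

Put $\epsilon=\tau4^{-j(1-\eta)}$ and $s=t-\epsilon$. Replace $\xi_t$ and $A_t^i$ by
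\[
\xi_s+\int_s^t\E_s\mu_r\,dr+\mathcal N\quad\text{and}\quad A^i_s+\int_s^tc^i\,dW,\qquad\text{where }\mathcal N=\int_s^t\varsigma\,dW.
\]
This changes $\Psi^j_t$ by $\les w(\kappa_j\epsilon^{3/2}+\epsilon)\les w2^{-j\beta'}$. Conditionally on $\mathcal F_s$, the new expectation has the form $\int g_j(x_0+x)\,Q(x/\sqrt\epsilon)\,\varphi(x)\,dx$. Here $\varphi$ is the Gaussian density of $\mathcal N$, whose covariance is comparable to $\epsilon I$. By Gaussian regression, $Q$ is a quadratic polynomial with coefficients $\les\prod_i(|A_s^i|+w_i)$. For every $n$, the function $g_j$ is $\kappa_j^{-2n}$ times the $n$-th power of the Laplacian applied to a function of size $O(1)$. Integrating by parts and taking expectations gives the bound $w(\kappa_j^2\epsilon)^{-n}=w4^{-j\eta n}$. For large $n$ this proves \eqref{block}.

By \eqref{block}, $\|\Psi_t(\sqrt\tau\,\cdot)\|_{C^\beta_b}\les w$. Passing to the scale $\tau^{1/3}$ costs a factor $\tau^{-\beta/6}\le\tau^{-1/3}$. For $s,t\in[\tau,2\tau]$ put $z=(1+v\sqrt\tau)\ell/\tau$. Then \eqref{itoPsi} and \eqref{block} give
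\[
|\Psi^j_{s,t}|\les w\min(2^{-j\beta'},2^jz)\le w\,2^{-j(\beta'(1-\alpha\beta)-\alpha\beta)}z^{\alpha\beta}.
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{The equation with deterministic gain and forcing}

Since $\alpha>\frac13$ and $\rho>3-\alpha$, we can choose $\beta>1/\alpha-1$ with
\[
\alpha\beta<\tfrac23,\qquad2+\alpha\beta\le\rho,\qquad\text{and }\beta\le\gamma-1\text{ under (A)}.
\]
Let $K_1=|B|+|C^{-1}|\Lip(h)(\Sigma+1)$. An \emph{input} on $[0,T_0]$, $T_0\le1$, is a continuous deterministic pair $(P,F)$ with $|P|\le K_1$, $|F|\le1$ and $F_0=0$. For an initial condition with $\Var X_0\le\Sigma$, define
\begin{equation}\label{frozen}
dZ=b(Z+F_t,P_t)\,dt+\sigma(P_t)\,dW,\quad Z_0=X_0,\qquad V_t(y)=\Cov(Z_t,h(Z_t+y))C^{-1}+B.
\end{equation}

\begin{proposition}\label{prop:V}
(a) Let $M=1+|\E X_0|$. For $\tau\le\min(T_0/2,1/M)$,
\[
|V|+|DV|\les1,\qquad\|V\|_{(\tau)}+\tau^{1/3}\|DV\|_{(\tau)}\les1 .
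\]
The constants depend on $X_0$ only through $\Sigma$.

(b) Let $\tilde V$ correspond to $(\tilde P,\tilde F,\tilde X_0)$. Put $\delta=\|P-\tilde P\|_\infty+\|F-\tilde F\|_\infty$ and $\delta_0=\|X_0-\tilde X_0\|_\rho$. Then
\[
|V_t-\tilde V_t|\les\delta_0+\sqrt t\,\delta,\qquad\tau^{1/3}\|V-\tilde V\|_{(\tau)}\les\delta_0+\delta,
\]
with constants depending also on $\|X_0\|_\rho$ and $\|\tilde X_0\|_\rho$.
\end{proposition}

\begin{proof}
Let $J=Z-\tilde Z$. Gronwall's lemma gives $\Var Z_t\les1$ and $\|J_t\|_2\les\delta_0+\sqrt t\,\delta$, and the pointwise bounds follow. Under (B) we mollify $h$ in the definition of $V$, but not in the equation for $Z$. The estimates below then depend only on $\Lip(h)$, so they pass to the limit.

Mark an independent copy of $(Z,\tilde Z)$ by a dagger. We have
\begin{equation}\label{ident}
\begin{aligned}
(V(y)-B)C&=\tfrac12\E\big[(Z-Z^\dagger)\otimes(h(Z+y)-h(Z^\dagger+y))\big],\\
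DV(y)\,C&=\E\big[(Z-Z^\dagger)\otimes Dh(Z+y)\big],\\
(V-\tilde V)(y)\,C&=\E\big[(Z-Z^\dagger)\otimes(h(Z+y)-h(\tilde Z+y))\big]\\
&\quad+\tfrac12\E\big[(J-J^\dagger)\otimes(h(\tilde Z+y)-h(\tilde Z^\dagger+y))\big].
\end{aligned}
\end{equation}
Write each difference of values of $h$ as an integral of $Dh$ along a segment, and condition on the four initial values. Every component is then a sum of integrals of functions $\Psi$ as in Lemma \ref{lem:avg}. There $g$ is an entry of $Dh$, and $\xi$ is a convex combination of two of the processes.

Under (A) we are in case (i). Under (B) we are in case (ii). Indeed, $\varsigma\varsigma^\top\ge\frac12\sigma(B)\sigma(B)^\top$ by \eqref{sigma}, because $\sigma$ is affine. Moreover $Z_t$ lies within $O(\ell^{1/2})$, in $L^3$, of the solution of the noiseless equation started from $Z_s$. That solution is $\mathcal F_s$-measurable and $b(\cdot,P_t)$ is Lipschitz, so $\|\mu_t-\E_s\mu_t\|_3\les\ell^{1/2}$.

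For $DV$, standard moment bounds allow $w\les1+|X_0-X_0^\dagger|$ and $v\les M(1+|X_0-\E X_0|)$. Averaging over the initial values gives
\[
\tau^{1/3}\|DV\|_{(\tau)}\les1+\tau^{1/3}(M\sqrt\tau)^{\alpha\beta}\les1+\tau^{1/3-\alpha\beta/2}\les1 .
\]
This also controls the spatial part of $\|V\|_{(\tau)}$. For the temporal part, let $V^r$ be the mollification of $V$ in $y$ at scale $r=\tau^{1/3}$. It is the field built from the mollified $h$, so It\^o's formula gives $|\partial_tV^r|\les M+1/r$. On $[\tau,2\tau]$ we obtain
\[
|V_{s,t}|\les(M+1/r)\ell+r\sup_y|DV_{s,t}(y)|\les(\ell/\tau)^{\alpha\beta}.
\]

For $V-\tilde V$, take for $v$ a multiple of one plus the sum of the moduli of the four initial values. The drift of $J$ is $O(|J|+\delta(1+|Z|))$ and its diffusion coefficient is $O(\delta)$. We may therefore take $w\les v\,(|J_0|+|J_0^\dagger|+\delta v)$. Since $2+\alpha\beta\le\rho$, H\"older's inequality gives $\E[wv^{\alpha\beta}]\les\delta_0+\delta$.
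\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{The rough equation for a given input.} Let $T_0\le c/M$, where $c$ is small and depends only on $\Sigma$, $|\bY|$ and the coefficients. We look for a continuous $\bar F$ with $\bar F_0=0$ that solves $d\bar F=V(\bar F)\,d\bY$ locally on $(0,T_0]$.

On a block $[\tau,2\tau]$, this says that $u\mapsto\tau^{-1/3}\bar F_{\tau u}$ solves the equation with field $V_{\tau u}(\tau^{1/3}z)$ and driver $(\tau^{-1/3}Y_{\tau\cdot},\tau^{-2/3}\YY_{\tau\cdot,\tau\cdot})$. The driver has size $\les\tau^{\alpha-1/3}$. By Proposition \ref{prop:V}(a), the field satisfies the hypothesis of Corollary \ref{cor:rde} uniformly in $\tau$. Scaling back and summing over dyadic blocks gives
\begin{equation}\label{Fapriori}
|\bar F_{s,t}|\les\ell^\alpha .
\end{equation}
Solutions started from $0$ at time $2^{-n}T_0$ thus have a subsequence converging to a solution.

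Let $H$ be the difference of two solutions, for two sets of inputs and data, and put $\varepsilon=d_\alpha(\bY,\tilde\bY)$. Corollary \ref{cor:rde}, Remark \ref{rem:driver} and Proposition \ref{prop:V}(a) give
\[
\sup_{\tau\le t\le2\tau}|H_t-H_\tau|\les\tau^{\alpha-1/3}\big(|H_\tau|+\tau^{1/3}\|V-\tilde V\|_{(\tau)}+\varepsilon\big).
\]
Since $\alpha>\frac13$, we can sum over $\tau=2^{-n}T_0$ and absorb $\sup|H|$. With Proposition \ref{prop:V}(b) we obtain
\begin{equation}\label{Fdiff}
\sup_{t\le T_0}|H_t|\les T_0^{\alpha-1/3}(\delta_0+\delta+\varepsilon).
\end{equation}
In particular $\bar F$ is unique.

\textbf{Local well-posedness.} Consider the map $(P,F)\mapsto(V(\bar F),\bar F)$. For small $T_0$ we have $\Var Z_t\le\Sigma+1$, so $|V|\le K_1$, and $|\bar F|\le1$ by \eqref{Fapriori}. Thus inputs are mapped to inputs. By \eqref{Fdiff} and Proposition \ref{prop:V}, the distance between two images is $\les T_0^{\alpha-1/3}\delta+\delta_0+\varepsilon$. The map is therefore a contraction once $T_0$ is small in terms of $\|X_0\|_\rho$ and $|\bY|$, and its fixed point is Lipschitz in the data.

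Fixed points give solutions $X=Z+F$. Conversely, by Lemma \ref{lem:var} and continuity, every solution gives a fixed point for a short time. This proves local existence and uniqueness. Gronwall's lemma for \eqref{frozen} gives \eqref{stab} on $[0,T_0]$.

\textbf{Global solutions.} Restart a solution at a time $t_0$, and put $M=1+|\E X_{t_0}|$. Estimate \eqref{Fapriori} applies as long as $|F_{t_0,t}|\le1$, and its constant does not depend on $M$. After decreasing $c$, it gives $|F_{t_0,t}|\le1$ on $[t_0,t_0+c/M]$. On this interval $M$ increases by at most a fixed constant $K_2$. After $n$ such steps the elapsed time is at least $\sum_{j<n}c/(M_0+jK_2)$, where $M_0=1+|\E X_0|$, and this sum diverges.

Hence $F$ is bounded a priori on $[0,T]$, and so is $\|X_t\|_\rho$. The local result can therefore be iterated on overlapping intervals of a fixed length. This proves existence, uniqueness and \eqref{stab}.

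\textbf{The It\^o equation.} For the Stratonovich lift, $\YY_{s,t}-\frac12\ell C$ is the It\^o iterated integral. By \eqref{stab} and uniqueness, $P$, $P'$ and $F$ are adapted to $Y$. The first two are bounded. In Riemann sums of \eqref{davie}, the second-order terms add up to $\int P'_{\lfloor r\rfloor}Y_{\lfloor r\rfloor,r}\,dY_r$, where $\lfloor r\rfloor$ is the preceding partition point. This integral tends to zero in probability, so $F=\int P\,dY$. By independence, $\pi_t$ is the conditional law of $X_t$, and $X$ solves \eqref{ito}.

For any two solutions of \eqref{ito}, Lemma \ref{lem:var} holds conditionally on $Y$. So their gains are bounded, and $|P_t-\tilde P_t|^2\les\E[|X_t-\tilde X_t|^2\mid Y]$. Stop when $|\int P\,dY|+|\int\tilde P\,dY|$ reaches $n$. Up to this time the conditional second moments are bounded, and Gronwall's lemma gives $X=\tilde X$. Now let $n\to\infty$. \qed

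\begin{remark}\label{rem:A}
Assume (A), and let $V$ be the field of the solution on $[0,T]$. Lemma \ref{lem:avg}(i) and \eqref{ident} give $\|V\|_\cH+\|DV\|_\cH\les1$ whenever $\beta\le\gamma-1$ and $2+\alpha\beta\le\rho$. Apply Corollary \ref{cor:rde} on $[\epsilon,T]$ and let $\epsilon\to0$. Then \eqref{davie} holds uniformly on $[0,T]$ with $\theta=\alpha(1+\beta)$. By It\^o's formula $V$ is Lipschitz in time. So $P=V(F)$ is a controlled path with remainder $O(\ell^{2\alpha})$, and $X$ is a solution in the sense of \cite{CNNR}.
\end{remark}

\section{The interacting particle system}\label{sec:particles}

In this section $\beta=\gamma-1$ and $p=3q/2\ge3$, so that $X_0\in L^{2p}$. Put $\epsilon=N^{-1/2}+\Delta^{\alpha\gamma-1}$. We may assume that $\epsilon$ is small, and we note that $\Delta^\alpha\le\epsilon$. Write $|z|_3=(N^{-1}\sum_i|z^i|^3)^{1/3}$, and let $\langle\cdot\rangle$ be the average over pairs $i\ne j$.

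Let $P,F,V$ belong to the mean-field solution, and put $\hat Z^i=\hat X^i-F$. Write $X^i_k=Z^i_{t_k}+F^N_{t_k}$, where $Z_0^i=X_0^i$ and
\[
dZ^i_t=b(X^i_k,P_k^N)\,dt+\sigma(P^N_k)\,dW_t^i\quad\text{on }[t_k,t_{k+1}].
\]
Then $F^N$ is the grid solution for the random field
\[
V^N_t(y)=B+\langle\phi_y(Z^i_t,Z_t^j)\rangle,\qquad\phi_y(z,z')=\tfrac12(z-z')\otimes(h(z+y)-h(z'+y))C^{-1}.
\]
Let $\hat V^N$ be the same field built from the $\hat Z^i$, so that $\E\hat V^N=V$.

Put $J^i=Z^i-\hat Z^i$. Let $\tau$ be the first time at which $|J_t|_3\ge1$, or $|\hat Z_t|_3^3\ge1+\E\sup_s|\hat Z^1_s|^3$, or $t$ is a grid point with $|F^N_t-F_t|\ge1$. Set $\tau=\infty$ if there is no such time. Define
\[
V^\star_t=V_t+1_{\{\tau>0\}}(V^N-V)_{t\wedge\tau}.
\]
Its grid solution $F^\star$ agrees with $F^N$ up to time $\tau$.

\subsection{Two estimates for empirical fields}

\begin{lemma}\label{lem:emp}
Let $g\in C_b^\beta$. Let $\Psi_t(y)$ be an average of $g(\xi_t+y)A_t^1A_t^2$ over a family of triples \eqref{triple} with adapted coefficients. Let $\Lambda_t$ be the same average of $(1+|\mu_t|)\prod_{i}(|A^i_t|+|a_t^i|+|c^i_t|)$. Then $\|\Psi\|_{\cH_p}\les\sup_t\|\Lambda_t\|_p$ and $\|\Psi\|_{\cH_*}\les\sup_t\|\Lambda_t\|_\infty$.
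\end{lemma}

\begin{proof}
Pathwise, $\|\Psi_t\|_{C^\beta_b}\les\Lambda_t$. Mollifying $g$ at scale $\sqrt\ell$ changes $\Psi_r$ by $O(\ell^{\beta/2}\Lambda_r)$. The mollified field has drift $O(\ell^{\beta/2-1}\Lambda_r)$ and diffusion coefficient $O(\Lambda_r)$. By the Burkholder--Davis--Gundy (BDG) inequality, increments are of order $\ell^{1/2}$. Their conditional means are of order $\ell^{\beta/2}$.
\end{proof}

\begin{lemma}\label{lem:fluct}
$\|(\hat V^N-V)_{\cdot\wedge\tau}\|_{\cH_p}\les N^{-1/2}$.
\end{lemma}

\begin{proof}
A pair average of i.i.d.\ variables is an average, over permutations, of means of $\lfloor N/2\rfloor$ independent terms (Hoeffding's representation). The Marcinkiewicz--Zygmund inequality therefore gives, for any function $k$ of two paths,
\begin{equation}\label{U}
\|\langle k(\hat Z^i,\hat Z^j)\rangle-\E k(\hat Z^1,\hat Z^2)\|_p\les N^{-1/2}\|k(\hat Z^1,\hat Z^2)\|_p .
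\end{equation}
Put $m=1+|z|+|z'|$. The kernels $\phi_y$, $D_y\phi_y$ and $(D_y\phi_y-D_y\phi_{y'})/|y-y'|^{\beta-1}$ are $O(m^2)$, and their gradients in $(z,z')$ are $O(m)$. By \eqref{U}, their centred averages have $L^p$ norms $\les N^{-1/2}$ and time increments $\les N^{-1/2}\ell^{1/2}$. Since $p>2$, Kolmogorov's criterion bounds their suprema in time by $O(N^{-1/2})$ in $L^p$. This proves the spatial estimates.

For the time increments, apply It\^o's formula to $\phi_y$. The drift of $\hat V^N-V$ is a centred pair average with kernel $O(m^2)$, so it is $O(N^{-1/2})$ in $L^p$. The martingale part has quadratic variation $\les N^{-1}\int|\hat Z_r|_3^2\,dr$. Stopping preserves both bounds.
\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
On $\{\tau>0\}$ and up to time $\tau$, the quantities $|Z|_3$ and $|\hat Z|_3$ are bounded. Before $\tau$, so are $P^N$ and the $|\cdot|_3$ norms of the drifts. The identities \eqref{ident} hold with $\langle\cdot\rangle$ in place of $\E$. Lemma \ref{lem:emp}, applied to the stopped processes, and Remark \ref{rem:A} give
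\[
\|V^\star\|_{\cH_*}+\|DV^\star\|_{\cH_*}\les1 .
\]
Put $H=F^\star-F$, and define
\[
\cJ_t=\Big(\frac1N\sum_i\sup_{s\le t\wedge\tau}|J_s^i|^3\Big)^{1/3},\qquad e(t)=\|\cJ_t\|_p+\max_{t_k\le t}\|H_{t_k}\|_p<\infty .
\]
For $t_k<\tau$ we have $|P^N_k-P_{t_k}|\les|H_{t_k}|+\cJ_{t_k}+|(\hat V^N-V)_{t_k}(F_{t_k})|$. Over one step, $P$ and $\hat X^i$ change by $O(\Delta^\alpha)$ in $L^p$. Let $a^i$ be the drift of $J^i$, and let $c$ be the common diffusion coefficient. With Lemma \ref{lem:fluct} we obtain
\begin{equation}\label{coef}
\big\|1_{\{r<\tau\}}(|a_r|_3+|c_r|)\big\|_p\les e(t)+\epsilon,\qquad r\le t.
\end{equation}

Apply Lemma \ref{lem:emp} to $V^N-\hat V^N$, using the last identity in \eqref{ident}. H\"older's inequality with exponents $(3,3,3)$ gives $\Lambda_r\les\cJ_r+1_{\{r<\tau\}}(|a_r|_3+|c_r|)$. Together with Lemma \ref{lem:fluct}, this shows that $\|V^\star-V\|_{\cH_p}\les e(t)+\epsilon$ on $[0,t]$. Lemma \ref{lem:grid} and Remark \ref{rem:A} now give, for grid points $s<t$,
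\begin{equation}\label{Hinc}
\|H_{s,t}\|_p\les\ell^\alpha(e(t)+\epsilon).
\end{equation}
From \eqref{coef} we also get $\|\cJ_t\|_p-\|\cJ_s\|_p\les\ell^{1/2}(e(t)+\epsilon)$. Here the drift is handled by Minkowski's inequality, and the martingales by $|z|_3^p\le N^{-1}\sum|z^i|^p$ and the BDG inequality. Thus $e(t)-e(s)\les\ell^\alpha(e(t)+\epsilon)$. Since $e(0)=0$, iteration over short intervals gives $e(T)\les\epsilon$.

As $p\alpha>1$, \eqref{Hinc} and Kolmogorov's criterion give $\|\max_k|H_{t_k}|\|_p\les\epsilon$. The variables $\sup_t|\hat Z^i_t|^3$ are i.i.d.\ and lie in $L^q$. The Markov and Marcinkiewicz--Zygmund inequalities then give $\mathbb P(\tau\le T)\les\epsilon^p+N^{-q/2}\les\epsilon^q$. On $\{\tau>T\}$ we have $\mathcal E\le\cJ_T+\max_k|H_{t_k}|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
The modified scheme is \eqref{scheme} for the canonical lift $\bY^\Delta$ of the piecewise linear interpolation of $Y$. For Brownian motion, $\bY^\Delta$ converges to the Stratonovich lift in $d_\alpha$, in probability \cite[Chapter 13]{FV}. The same holds for $Y$: since $\int_0^T|h(\mathcal X)|^2dt<\infty$, its law is absolutely continuous with respect to that of a Brownian motion with covariance $C$ \cite[Chapter 7]{LiS}. Condition on $Y$, and apply Theorem \ref{thm:scheme} and \eqref{stab} on the event $\{|\bY^\Delta|+|\bY|\le n\}$. Then let $n\to\infty$.
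\end{proof}

\section{Examples of non-uniqueness}\label{sec:examples}

In both examples $Dh$ is Lipschitz, and $\bY$ is the canonical lift of a path that is locally Lipschitz on $(0,T]$. Running the construction with a slightly larger $\alpha$ makes the lift geometric. Away from $t=0$, \eqref{main} is a classical McKean--Vlasov equation, well posed by Picard iteration and Lemma \ref{lem:var}. Its solutions satisfy \eqref{davie} with $\theta=\frac32$.

Each example has a solution $X^0$ along which a scalar covariance $k$ vanishes. We perturb $X^0$ at a sequence of times tending to zero. The perturbation consists of a deterministic function $u$ and a process $\zeta$. We set $u=\zeta=k=0$ before the starting time, and write $S_t=\sup_{s\le t}|u_s|$.

Suppose that $|u_t|+|k_t|$ is bounded, and tends to zero as $t\to0$, uniformly along the sequence. These functions are equicontinuous on compact subsets of $(0,T]$, so a subsequence converges uniformly. The processes $\zeta$ then converge in $L^2$, and the limit is a solution with the same initial condition as $X^0$. If $u\not\equiv0$ in the limit, then $k\not\equiv0$, and the two solutions have different laws.

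\subsection{Insufficient smoothness: proof of Theorem \ref{thm:sharp}(i)}

We may assume $2<\gamma<1/\alpha$. Take $G=U=\operatorname{diag}(0,1)$ and $R=\operatorname{diag}(1,0)$, so that $C=I$ and $B=G$. Let $\chi\in C_c^\infty(\R)$ satisfy $\chi(z)=z$ near $0$. The function $y^\gamma\chi(z/y)$, extended by zero for $y\le0$, is homogeneous of degree $\gamma$ and smooth away from the origin. It is therefore locally $C^\gamma$. Multiply it by a smooth cutoff that equals one near $\{0\}\times[0,3]$ and has compact support in $\{|z|<1\}$, and call the result $\phi$.

Put $h=(h^1,0)$ with $h^1(x)=\phi(x^1-1,x^2)$. Let $X_0=(\xi,0)$, where $\xi=\pm1$ with equal probabilities. Uniformly for $y\in[0,3]$,
\begin{equation}\label{taylor}
h^1(\xi+z,y)=1_{\{\xi=1\}}y^{\gamma-1}z+O(z^2).
\end{equation}
For $X=(\xi+u+\zeta,Y^2)$, equation \eqref{main} reduces to
\[
\dot u=k\,(\dot Y^1-a/2),\qquad d\zeta=-k\,(h^1(X)\,dt+dW^3),
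\]
where $k=\Cov(X^1,h^1(X))$ and $a=\Cov(X^1,\partial_1h^1(X))$. One solution is $u=\zeta=0$.

\emph{The driver.} Consider the polygonal loop with successive vertices
\[
(0,0),\ (0,r),\ (r,r),\ (r,2r),\ (-r,2r),\ (-r,3r),\ (0,3r),\ (0,0).
\]
Its signed area is zero, while $\oint(Y^2)^{\gamma-1}dY^1=(1-2^\gamma+3^{\gamma-1})r^\gamma>0$ by convexity. Fix an integer $m$ with $m(1-\alpha\gamma)\ge2$. On $[2^{-n},2^{1-n}]$, let $Y$ run at constant speed through $2^{n(m-1)}$ such loops with $r=2^{-nm\alpha}$. Complete loops contribute nothing to $\bY$, and a part of a loop of duration $\ell$ has length $\les\ell^\alpha$. Hence $\bY\in\mathscr C^\alpha$. Also $|\dot Y_t|\les t^{-m}$.

The function $A_t=-\frac12\int_t^1(Y^2)^{\gamma-1}dY^1$ increases by at least $c2^n$ over the $n$-th block, and it oscillates by $O(1)$ within a loop. Hence $e^{A_t}\les e^{-c/t}$, and $e^{A_s}\les e^{A_t}$ for $s\le t$.

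\emph{The instability.} Start at time $2^{-n}$ with $u=e^{A}$ and $\zeta=0$. Since $|k|\les|u|+\|\zeta\|_2$, Gronwall's lemma gives $|k|+\|\zeta\|_2\les S$. Consequently $|\E[\zeta1_{\{\xi=1\}}]|\le\int|k|\,\E|h^1(X)|\,ds\les S^2$. By \eqref{taylor}, $k=\frac12(Y^2)^{\gamma-1}u+O(S^2)$, and so
\[
\dot u=\dot Au+O(S+S^2|\dot Y|).
\]
As long as $v=e^{-A}u$ stays in $[0,2]$, we have $S\les e^A$, and therefore $|\dot v|\les1+e^A|\dot Y|\les1$. Thus $\frac12\le v\le\frac32$ up to a small time $T$ independent of $n$. The limit is a second solution.

Both are also solutions in the sense of \cite{CNNR}. Indeed, $k$ and $P'$ are $O(e^{-c/t})$, while $\dot Y$ grows only polynomially. It\^o's formula then shows that $k$ is Lipschitz on $[0,T]$. Moreover $P'$ is $\alpha$-H\"older and $P'_sY_{s,t}=O(\ell)$. So $(P,P')$ is a controlled path on all of $[0,T]$, and $F$ is its rough integral. \qed

\subsection{Insufficient moments: proof of Theorem \ref{thm:sharp}(ii)}

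We may assume $\rho>2$, and we fix $\bar\rho\in(\rho,3-\alpha)$. Put $L_n=e^{n^2}$ for $n\ge1$. Let $X_0=\xi$ be symmetric, with $\mathbb P(|\xi|=L_n)=w_n$ proportional to $L_n^{-\bar\rho}$. Then $\xi\in L^\rho$. Write $k=\Cov(X,h(X))$ and $a=\Cov(X,h'(X))$.

Since $h$ is even, the symmetric process with $dX^0=X^0dt+dW^1$ is a solution for every driver, with $k=0$. We have $X^0_t=e^t\xi+\mathcal N_t$, where $\mathcal N_t$ is Gaussian with variance $v_t=(e^{2t}-1)/2$. For $X=X^0+e^t(u+\zeta)$ the equation becomes
\[
\dot u=e^{-t}k\,(\dot Y-a/2),\qquad d\zeta=-e^{-t}k\,(h(X)\,dt+dW^2).
\]
Here $a$ is bounded. As long as $S\le1$, Gronwall's lemma gives $|k|+\|\zeta\|_\rho\les S$.

\emph{Linearisation.} Put $\psi_t=X^0_th'(X_t^0)+h(X^0_t)-\E h(X_t^0)$ and $A_t=\E\psi_t$. The Taylor remainder of $h$ at an increment $z$ is $O(|z|^{\rho-1})$. H\"older's inequality and the independence of $W^2$ and $X^0$ give
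\[
k_t=e^tA_tu_t-\int_0^te^{t-s}\,\E[\psi_th(X^0_s)]\,k_s\,ds+O(S_t^{\rho-1}).
\]
Write $h(X_s^0)=e^s|\xi|+r_s$, so that $|r_s|\le2+|\mathcal N_s|$. The generator of $X^0$ maps $xh'+h$ to a function of quadratic growth. Hence $A_t$ and $\E[\psi_tr_s]$ are Lipschitz in $t\ge s$. Also $A_0>0$, because $xh'(x)>0$ for $|x|\ge1$.

Next, $xh'+h$ differs from $-\frac12x\sin x$ by a function with bounded derivatives, and
\[
\E[|\xi|X_t^0\sin X^0_t]=e^{-v_t/2}\,\E\big[e^t\xi^2\sin(e^t|\xi|)+v_t|\xi|\cos(e^t\xi)\big].
\]
So, up to a Lipschitz function of $t$, the quantity $-e^t\E[\psi_t|\xi|]$ equals
\[
c(t)=\tfrac12e^{2t-v_t/2}\sum_mw_mL_m^2\sin(L_me^t).
\]
With $I_t=\int_0^tk_s\,ds$ we conclude that
\begin{equation}\label{lin}
k_t=e^tA_tu_t+c(t)I_t+\eta_t+O(S_t^{\rho-1}),\qquad|I_t|+|\eta_t|\les tS_t,\quad|\dot I_t|+|\dot\eta_t|\les S_t.
\end{equation}

\emph{The driver.} Put $\lambda_n=w_nL_n^{3-\alpha}$ and $l_n=\lambda_n^{-2/3}$. Then $L_nl_n\to\infty$ and $2^nl_n\to0$. For large $n$ choose $t_n\sim2^{-n}$ and $t_n'$ with $t_n'-t_n\sim l_n$, such that $L_ne^{t_n}$ and $L_ne^{t_n'}$ lie in $2\pi\mathbb Z$. Let
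\[
Y_t=L_n^{-\alpha}\big(1-\cos(L_ne^t)\big)\quad\text{on }[t_n,t_n'],
\]
and let $Y=0$ elsewhere. This path is $\alpha$-H\"older, and we take $\YY_{s,t}=\frac12Y_{s,t}^2$.

Put $\theta_n=\exp(-\sum_{m\le n}m^{3/2})$, and note that $\theta_{n-1}^{\rho-2}L_n\to0$. We claim the following for all large $n$. If $S_{t_{n-1}}\le\theta_{n-1}$ and
\begin{equation}\label{cone}
I_{t_n}\ge\tfrac14A_0t_nS_{t_n}>0,
\end{equation}
then \eqref{cone} holds with $n-1$ in place of $n$, and $S_{t_{n-1}}\ge e^{n^{3/2}}S_{t_n}$.

\emph{Proof of the claim.} On $[t_n,t_n']$, \eqref{lin} gives
\[
\frac d{dt}\big(e^{-AY}u\big)=e^{-t-AY}(cI+\eta)\dot Y+O(S).
\]
Split $c=c_<+c_n+c_>$ according to whether $m<n$, $m=n$ or $m>n$. Since $2<\bar\rho<3$, we have $\dot c_<=o(w_nL_n^3)$ and $c_>=o(w_nL_n^2)$. We integrate the three parts separately.
\begin{itemize}
\item The term with $c_>$ contributes $o(\lambda_nl_n)\sup|I|$.
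\item For $c_<I+\eta$, integrate by parts, using $e^{-AY}\dot Y=\frac d{dt}[(1-e^{-AY})/A]+O(Y^2)$. The bracket is $O(L_n^{-\alpha})$, so the contribution is $o(\lambda_nl_n)\sup|I|+o(S)$.
\item The term with $c_n$ has integrand $(\frac12+o(1))\lambda_n\sin^2(L_ne^t)I_t$.
\end{itemize}
Since $I_t=I_{t_n}+O(l_nS_t)$ and $\lambda_nl_n^2\to0$, we obtain, uniformly on $[t_n,t_n']$,
\[
u_t=u_{t_n}+\tfrac14\lambda_n(t-t_n)I_{t_n}+o(\lambda_nl_nI_{t_n}+S_t).
\]
By \eqref{cone}, $S_{t_n}=o(\lambda_nl_nI_{t_n})$. Hence
\[
u_{t_n'}\sim S_{t_n'}\sim\tfrac14\lambda_n^{1/3}I_{t_n}\gtrsim2^{-n}\lambda_n^{1/3}S_{t_n},
\]
which proves the asserted growth. On $[t_n',t_{n-1}]$ the driver vanishes, so $\dot u=O(S)$ and $u\sim S\sim u_{t_n'}$. By \eqref{lin}, $k\sim A_0u_{t_n'}$ there. As $I_{t_n'}=o(t_nu_{t_n'})$, we get $I_{t_{n-1}}\sim\frac12A_0t_{n-1}S_{t_{n-1}}$. This proves the claim.

\emph{Conclusion.} Fix a large $n_0$ and put $T=t_{n_0}$. For $j>n_0$, start at time $t'_{j+1}$ with $u=\varepsilon>0$ and $\zeta=0$. By continuity we can choose $\varepsilon$ so that
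\[
\max_{n_0\le n\le j}S_{t_n}/\theta_n=1 .
\]
The last part of the proof of the claim shows that \eqref{cone} holds for $n=j$. The claim then gives $S_{t_{n-1}}/\theta_{n-1}\ge S_{t_n}/\theta_n$ for $n_0<n\le j$. Therefore $S_T=\theta_{n_0}$, while $S_{t_n}\le\theta_n$ for all $n\ge n_0$. The limit as $j\to\infty$ is a solution with $u\not\equiv0$. \qed

\end{document}
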